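# Topological protection along arbitrary Dirac domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar Dirac operator whose mass changes sign across a chord-arc curve and is an arbitrary bounded function near that curve. We assume no smallness, smoothness or asymptotic straightness. Near zero energy the spectrum is purely absolutely continuous of multiplicity one, and every state moves ballistically in one direction along the wall. Zero is the only energy protected in this way. Every other energy in the gap is an embedded eigenvalue for a sharp wall along the graph of some smooth compactly supported function.

## 1. Introduction

For real $\kappa\in L^\infty(\mathbb R^2)$, the operator
$$D_\kappa=-i\sigma_1\partial_x-i\sigma_2\partial_y+\kappa\sigma_3$$
is self-adjoint with domain $H^1(\mathbb R^2;\mathbb C^2)$. If $\kappa=\pm1$ on the two sides of a curve, both sides are insulators with gap $(-1,1)$, and waves travel along the curve. *Topological protection* is the expectation that these waves can be neither reflected nor trapped, whatever the shape of the curve and the disorder near it. We determine the energies at which this is true.

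### Previous results

- Bal, Hoskins, Quinn and Rachh [1] treat sharp, smooth, asymptotically straight walls. Their boundary integral equation is uniquely solvable outside a discrete set of energies. They leave uniqueness for the differential equation open. They suggest that Dirac waves "cannot get trapped", so that resonant energies "might not exist at all".
- Chen and Bal [2] develop scattering theory for decaying perturbations of a straight wall. Drouot [3] constructs reflectionless states for walls that are straight, with fixed profiles, outside a disc. Both allow a discrete exceptional set of energies.
- For lattice and magnetic models, index theory produces an absolutely continuous *component* of the edge spectrum, even with strong disorder or curved edges [4, 5, 6]. It neither excludes singular spectrum nor determines the multiplicity, as [6] points out.
- Pure absolute continuity is known for quantum Hall edges with weak disorder [7, 8]. Propagation along curved Dirac walls is known semiclassically, for long finite times [9].

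### New results

Fix $M,\Lambda\ge1$. A **wall** is a pair $(\kappa,\Phi)$, where $\Phi=(X,Y)$ is an orientation-preserving $\Lambda$-bi-Lipschitz homeomorphism of $\mathbb R^2$ and
$$|\kappa|\le M,\qquad \kappa\ge1\ \text{ on }\{Y<-1\},\qquad \kappa\le-1\ \text{ on }\{Y>1\}.$$
Thus $X$ is a coordinate along the wall, and $\kappa$ is arbitrary on $\{|Y|\le1\}$.

Every chord-arc curve through infinity is $\{Y=0\}$ for some $\Phi$ [10], and rescaling $Y$ allows any finite thickness. So the class contains the single walls of [1] and [3], and every realization of bounded mass disorder in a strip. The velocity along the wall is
$$J=i[D_\kappa,X]=\sigma_1\partial_xX+\sigma_2\partial_yX.$$

**Theorem 1 (protection near zero energy).** There are $E_0,\nu,\gamma,C>0$, depending only on $M$ and $\Lambda$, such that the following holds for every wall.

(a) $\langle u,Ju\rangle\ge2\nu\|u\|^2-C\|D_\kappa u\|^2$ for all $u\in H^1$.

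Let $I=(-E_0,E_0)$ and $\mathcal D=D_\kappa+V$, where $V$ is any Hermitian matrix potential with $\|V\|_\infty\le E_0$.

(b) The part of $\mathcal D$ in $I$ is unitarily equivalent to multiplication by $E$ on $L^2(I,dE)$. For $s>1/2$, the limits $\langle X\rangle^{-s}(\mathcal D-E\mp i0)^{-1}\langle X\rangle^{-s}$ exist in norm at every $E\in I$.

(c) If $u\in\operatorname{Ran}1_I(\mathcal D)$, then $\|1_{\{X/t<\nu\}}e^{-it\mathcal D}u\|\to0$ as $t\to\pm\infty$.

(d) For every $E\in I$, the bounded solutions of $\mathcal D\psi=E\psi$ form a line. It is spanned by a function $\psi_E$ with
$$|\psi_E|^2\le Ce^{-\gamma|Y|},\qquad \int_{\{k<X<k+1\}}|\psi_E|^2\ge\Lambda^{-1}\quad(k\in\mathbb Z).$$

In particular, a bounded solution that decays at the upstream end of the wall vanishes. This gives uniqueness of outgoing solutions at every energy in $I$.

**Theorem 2 (trapping at every other energy).** For each $E$ with $0<|E|<1$ there is $f\in C_c^\infty(\mathbb R)$ such that $E$ is an eigenvalue of $D_\kappa$ for $\kappa=\operatorname{sgn}(f(x)-y)$. For this wall and energy, both the radiation problem and the integral equation of [1] have nonzero homogeneous solutions.

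Thus the no-trapping expectation of [1] is false, and $E_0$ must depend on the wall. Our $E_0$ comes from compactness and is not explicit. For graphs of slope less than one we give an explicit window.

**Theorem 3.** Let $\kappa=\operatorname{sgn}(f(x)-y)$, where $f$ is $L$-Lipschitz and $L<1$. The spectrum of $D_\kappa$ in $\{E^2<1-L^2\}$ is purely absolutely continuous.

Corollary 8 extends pure absolute continuity near zero to junctions of walls.

### Methods

The stream function of a real zero mode satisfies $\Delta H=2\kappa|\nabla H|$. This identity and its comparison principle come from the Ising model, where $H$ is Smirnov's "integral of the square" [11, 12]. We use it to prove a Liouville theorem along the wall, and convert that theorem into a positive commutator estimate. Lemma 7 uses the spectral localizer of [13]. Theorem 2 combines homogenization with trapping by symmetry [14] and Nazarov's idea of retuning a perturbed embedded eigenvalue [15].

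## 2. Preliminaries

In Sections 2–5, the constants $c,C$ depend only on $M$ and $\Lambda$. Put $\gamma=1/(4\Lambda)$ and $z=(x,y)$.

Write $u=(v,w)$ in the basis $(1,1)/\sqrt2$, $-i(1,-1)/\sqrt2$. Then $\sigma_3(v,w)=(-iw,iv)$ and
$$iD_\kappa(v,w)=(v_x+w_y+\kappa w,\ \ v_y-w_x-\kappa v).\tag{1}$$
So $iD_\kappa$ is a real operator. The current is
$$j=(u^*\sigma_1u,\ u^*\sigma_2u)=(|v|^2-|w|^2,\ 2\operatorname{Re}\bar vw).$$
With $\Sigma_k=\{k<X<k+1\}$, define
$$m_k(u)=\int_{\Sigma_k}|u|^2,\qquad F_k(u)=\int_{\Sigma_k}j\cdot\nabla X,\qquad \|u\|_k^2=\int\langle X-k\rangle^{-4}|u|^2.$$
Note that $|F_k|\le\Lambda m_k$.

Let $W$ be a Hermitian potential with $\|W\|_\infty\le1/4$. For $h\in H^1$ we have $\operatorname{Re}\langle\sigma_3h,D_\kappa h\rangle=\int\kappa|h|^2$. Hence
$$\|(D_\kappa+W)h\|\ge\tfrac34\|h\|\tag{2}$$
if $\kappa\ge1$ wherever $h\ne0$, or $\kappa\le-1$ wherever $h\ne0$. Splitting $h$ into two parts shows that (2) also holds whenever $h$ vanishes on $\{|Y|\le1\}$.

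Call $u$ *tempered* if $\langle z\rangle^{-N}u\in L^2$ for some $N$. Let $u$ be a tempered solution of $(D_\kappa+W)u=0$. By elliptic regularity, $u\in W^{1,p}_{\rm loc}$ for all finite $p$, and
$$\|u\|_{C^{1/2}(B(z,1))}\le C\|u\|_{L^2(B(z,2))}.$$
Let $\chi(t)=\min(1,(|t|-1)_+)$, and apply (2) to $h=\chi(Y)e^{-|\cdot-z|/2}u$. This gives
$$\tfrac34\|h\|\le\tfrac12\|h\|+\Lambda\|1_{\{|Y|<2\}}e^{-|\cdot-z|/2}u\|.$$
Combining the last two estimates, we obtain
$$|u(z)|^2\le Ce^{-\gamma|Y(z)|}\int_{\{|Y|<2\}}e^{-2\gamma|X-X(z)|}|u|^2.\tag{3}$$
So $u$ decays exponentially in $Y$, with at most polynomial growth in $X$.

Since $\operatorname{div}j=0$, testing against $(1-|X-k|)_+$ shows that $F_k(u)$ does not depend on $k$. We call it the *flux* $F(u)$.

## 3. A Liouville theorem

**Proposition 4.** For every wall, each tempered solution of $D_\kappa u=0$ satisfies
$$|u|^2\le C\,F(u)\,e^{-\gamma|Y|}.$$
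The space of such solutions has dimension at most one.

*Proof.* The real and imaginary parts of $u$ are solutions, and both $j$ and $|u|^2$ are the sums of their contributions. So we may assume that $u$ is real. Then $j_1+ij_2=(v+iw)^2$.

Define $H$ by $H_y=j_1$ and $H_x=-j_2$. By (1),
$$|\nabla H|=|u|^2,\qquad \Delta H=2v(v_y-w_x)-2w(v_x+w_y)=2\kappa|\nabla H|.\tag{4}$$
A function with $|\Delta h|\le2M|\nabla h|$ solves a linear equation $\Delta h=b\cdot\nabla h$ with $|b|\le2M$. It therefore satisfies $|\nabla h(z)|\le C\sup_{B(z,1)}|h|$, and Harnack's inequality if it is nonnegative [16, Theorems 9.11 and 8.20].

By (3), $H$ tends to constants $H_\pm$ as $Y\to\pm\infty$ with $X$ fixed. Also, $H$ is bounded by a polynomial in $|X|$. Since $j\cdot\nabla X\,dx\wedge dy=dX\wedge dH$, we have $F=H_+-H_-$. Normalize so that $H_\pm=\pm F/2$.

*Step 1: the flux controls the solution.* For $0<\delta\le\gamma$, let
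$$N_\delta=\sup e^{-\delta|X|}|H|<\infty.$$
The gradient estimate gives $|u|^2\le CN_\delta e^{\delta|X|}$. Insert this into (3), and then integrate in $Y$. We get
$$|u|^2+|H-H_\pm|\le C_1N_\delta\,e^{\delta|X|-\gamma|Y|}\qquad(\pm Y\ge0),\tag{5}$$
with $C_1$ independent of $\delta$. Fix $R$ with $C_1e^{-\gamma R}\le1/2$. Then
$$e^{-\delta|X|}|H|\le\tfrac12(|F|+N_\delta)\qquad\text{on }\{|Y|\ge R\}.\tag{6}$$

Let $|Y(z)|<R$ and $z'=\Phi^{-1}(X(z),R)$, so that $|z-z'|\le2\Lambda R$. On $B(z,4\Lambda R)$ we have
$$|H|\le K:=N_\delta e^{\delta|X(z)|+4\Lambda^2R\delta}.$$
Harnack's inequality for $K\pm H$ gives
$$|H(z)|\le(1-\theta)K+\theta|H(z')|,$$
where $\theta\in(0,1)$ does not depend on $\delta$. For small $\delta$ we have $(1-\theta)e^{4\Lambda^2R\delta}\le1-3\theta/4$. Using (6) at $z'$, we find
$$e^{-\delta|X(z)|}|H(z)|\le(1-\theta/4)N_\delta+\theta|F|/2.$$
Together with (6), this gives $N_\delta\le2|F|$. Letting $\delta\to0$ in (5) yields
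$$|u|^2+|H-H_\pm|\le C|F|e^{-\gamma|Y|}\qquad(\pm Y\ge0).\tag{7}$$

*Step 2: a maximum principle.* Suppose that $h$ is bounded, $|\Delta h|\le2M|\nabla h|$, and $\limsup_{|Y|\to\infty}h\le0$ uniformly in $X$. Then $h\le0$.

Indeed, suppose $K=\sup h>0$. Then $K-h\ge K/2$ outside some strip $\{|Y|<R'\}$. By Harnack's inequality, $K-h$ has a positive lower bound inside the strip as well. This contradicts the definition of $K$.

*Step 3: the flux is nonnegative.* Suppose $F<0$. Step 2, applied to $H_+-H$, shows that $h=H-H_+\ge0$. It is not identically zero, so it is positive. By (4), $h$ is superharmonic on $\{Y>1\}$. Put
$$t_n=4\Big(1+\frac1{4\Lambda^2}\Big)^n,\qquad z_n=\Phi^{-1}(0,t_n),\qquad r_n=\frac{t_n}{4\Lambda}.$$
Then
$$B(z_n,r_n)\subset B(z_{n+1},2r_{n+1})\subset\{Y\ge t_{n+1}/2\}.$$
Let $a_n>0$ be the mean of $h$ over $B(z_n,r_n)$. Means of a superharmonic function decrease with the radius, so
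$$a_{n+1}\ge\Big(\frac{r_n}{2r_{n+1}}\Big)^2a_n\ge\frac{a_n}7.$$
But (7) gives $a_n\le C|F|e^{-\gamma t_n/2}$, which decays doubly exponentially. This contradiction proves $F\ge0$, and hence the stated bound.

*Step 4: dimension.* We now know that $F$ is a positive definite quadratic form on real solutions. Suppose $u_1,u_2$ are orthonormal for it. Then each $u^\alpha=u_1\cos\alpha+u_2\sin\alpha$ has flux $1$.

By (4) and (7), Step 2 applies to the difference of any two of their stream functions. So these stream functions coincide, and $u^\alpha(z)=\pm u_1(z)$ for all $\alpha$ and $z$. Since $u^\alpha(z)$ is continuous in $\alpha$ and $u^\pi=-u^0$, we get $u_1=0$, a contradiction. ∎

## 4. The positive commutator

**Lemma 5.** Let $(\kappa_n,\Phi_n)$ be walls with $\Phi_n(0)=0$. Suppose that $\|u_n\|_0$ is bounded and $\|D_{\kappa_n}u_n\|_0\to0$, each quantity being defined using $\Phi_n$. Along a subsequence, $\Phi_n\to\Phi$ locally uniformly, $\kappa_n\to\kappa$ weak-\*, and $u_n\to u$ in $L^2_{\rm loc}$. Here $(\kappa,\Phi)$ is a wall, $u$ is a tempered solution of $D_\kappa u=0$, and
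$$m_0(u_n)\to m_0(u),\qquad F_0(u_n)\to F(u).$$

*Proof.* The $u_n$ are bounded in $H^1_{\rm loc}$. The limits exist by the theorems of Arzelà–Ascoli, Banach–Alaoglu and Rellich. The wall conditions, the equation and the bound on $\|u_n\|_0$ pass to the limit.

For $T\ge1$, apply (2) to $\chi(Y_n/T)e^{-\gamma|X_n|}u_n$. Since $\gamma\Lambda=1/4$, we get
$$\|u_n\|_{L^2(\{0<X_n<1,\ |Y_n|>2T\})}\le C\|D_{\kappa_n}u_n\|_0+CT^{-1}\|u_n\|_0.$$
The level sets of $X$ are null, so $1_{\{0<X_n<1\}}u_n\to1_{\Sigma_0}u$ in $L^2(\mathbb R^2)$. Finally, $\nabla X_n\to\nabla X$ weak-\*, which gives convergence of the fluxes. ∎

**Lemma 6.** There is $c_0>0$ such that, for every $\varepsilon>0$,
$$F_k(u)\ge c_0m_k(u)-\varepsilon\|u\|_k^2-C_\varepsilon\|D_\kappa u\|_k^2.\tag{8}$$
This holds for all walls, all $k$, and all $u\in H^1_{\rm loc}$ for which the norms are finite. The constant $C_\varepsilon$ depends only on $\varepsilon,M,\Lambda$.

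*Proof.* By Proposition 4, there is $c_0>0$ with $F(u)\ge c_0m_0(u)$ for all tempered zero modes of all walls. After translations we may take $k=0$ and $\Phi(0)=0$.

If (8) fails for some $\varepsilon$, there are walls and functions with $\|u_n\|_0=1$ and
$$F_0(u_n)<c_0m_0(u_n)-\varepsilon-n\|D_{\kappa_n}u_n\|_0^2.$$
Since $F_0(u_n)$ and $m_0(u_n)$ are bounded, $\|D_{\kappa_n}u_n\|_0\to0$. Lemma 5 then gives a zero mode with $F(u)\le c_0m_0(u)-\varepsilon$, a contradiction. ∎

Sum (8) over $k$, use $\sum_k\|u\|_k^2\le C\|u\|^2$, and take $\varepsilon$ small. This proves Theorem 1(a).

## 5. Spectrum and dynamics

We first show that there is spectrum in the window.

**Lemma 7.** For every wall and every Hermitian potential with $\|W\|_\infty\le1/4$, the operator $T=D_\kappa+W$ is not invertible.

*Proof.* Let $\tau_j$ be a second set of Pauli matrices. For $T'=D_{\kappa'}+W'$ and $z_0=(x_0,y_0)$, define
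$$\mathbb L(T',z_0)=T'\otimes\tau_3+\varepsilon(x-x_0)\tau_1+\varepsilon(y-y_0)\tau_2.$$
As quadratic forms,
$$\mathbb L(T',z_0)^2=T'^2+\varepsilon^2|z-z_0|^2+\varepsilon(\sigma_1\otimes\tau_2-\sigma_2\otimes\tau_1).\tag{9}$$
The matrix in parentheses has eigenvalues $-2,0,0,2$.

Let $\mathbb L_0$ be the case $\kappa'=0$, $W'=0$, $z_0=0$. Its square is a shifted harmonic oscillator, so it has compact resolvent and a one-dimensional kernel. Every $\mathbb L(T',z_0)$ is a bounded perturbation of $\mathbb L_0$. These perturbations form a convex set, so every loop of them has spectral flow zero.

For a constant mass $\mu$ we have $\mathbb L(D_\mu,0)=\mathbb L_0+\mu\,\sigma_3\otimes\tau_3$, and the two terms anticommute. The path $\mu\in[-1,1]$ therefore has a single simple crossing, and its spectral flow is $\pm1$.

Suppose $T$ is invertible. We join the endpoints of this path through invertible operators, which is a contradiction. By (9), for small $\varepsilon$ the operators $\mathbb L(T,z_0)$ and $\mathbb L(D_{\pm1},z_0)$ are invertible for all $z_0$.

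Choose $z_\pm$ with $\pm\kappa\ge1$ on $B(z_\pm,2/\varepsilon)$. Let $T'$ lie on the segment from $T$ to $D_{\pm1}$. Apply (2) with a cutoff that is supported in this ball and equals $1$ on $B(z_\pm,1/\varepsilon)$. We obtain
$$\|\Psi\|\le\tfrac43\big(\|T'\Psi\|+\varepsilon\|\Psi\|\big)+\varepsilon\big\||z-z_\pm|\Psi\big\|.$$
By (9), $\mathbb L(T',z_\pm)$ is invertible for small $\varepsilon$. The required path runs linearly through
$$(D_1,0),\ (D_1,z_+),\ (T,z_+),\ (T,z_-),\ (D_{-1},z_-),\ (D_{-1},0).\qquad∎$$

We use two standard results.

**Mourre theory** [17, 18]. Suppose $e^{isX}\mathcal De^{-isX}=\mathcal D-sJ$, where $J$ is bounded and commutes with $X$. This holds for every Lipschitz function $X$. Suppose also that $\langle u,Ju\rangle\ge\theta\|u\|^2$, with $\theta>0$, on the spectral subspace of an open interval $I'$. Then:

- the spectrum in $I'$ is purely absolutely continuous;
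- the weighted resolvent limits in Theorem 1(b) exist and are norm continuous on $I'$;
- the conclusion of Theorem 1(c) holds on $I'$ for every $\nu<\theta$.

**Eigenfunction expansion** [19]. Let $\mathcal N_E$ be the space of solutions of $\mathcal Du=Eu$ with $\langle z\rangle^{-2}u\in L^2$. If $\langle z\rangle^{-2}1_I(\mathcal D)$ is Hilbert–Schmidt, then the spectral multiplicity is at most $\dim\mathcal N_E$ for spectrally almost every $E\in I$.

The Hilbert–Schmidt hypothesis holds here. If $u\in\operatorname{Ran}1_I(\mathcal D)$, then $u$ and $\mathcal Du$ lie in $H^1\subset L^4$, so $u\in W^{1,4}\subset L^\infty$. Thus $1_I(\mathcal D)$ is bounded from $L^2$ to $L^\infty$.

*Proof of Theorem 1(b)–(d).* We take $E_0\le1/8$ and decrease it finitely many times.

On the spectral subspace of $I$ we have $\|D_\kappa u\|\le2E_0\|u\|$. So (a) gives the Mourre estimate with $\theta=3\nu/2$ when $E_0$ is small. This proves (c), pure absolute continuity, and the existence of the resolvent limits.

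*Bounds on solutions.* Let $E\in I$ and $u\in\mathcal N_E$. By (3), $\|u\|_k<\infty$ for all $k$. By (8),
$$c_0m_l(u)\le F(u)+(\varepsilon+4C_\varepsilon E_0^2)\|u\|_l^2.$$
Multiply by $\langle l-k\rangle^{-4}$ and sum over $l$, using
$$\sum_l\langle l-k\rangle^{-4}m_l(u)\ge c\|u\|_k^2,\qquad \sum_l\langle l-k\rangle^{-4}\|u\|_l^2\le C\|u\|_k^2.$$
Choose $\varepsilon$ and then $E_0$ small enough to absorb the last term. With (3), this gives
$$\sup_k\|u\|_k^2\le CF(u),\qquad |u|^2\le CF(u)e^{-\gamma|Y|}.\tag{10}$$
Thus $\mathcal N_E$ is exactly the space of bounded solutions, and $F$ is positive definite on it.

*Uniqueness.* We claim that $\dim\mathcal N_E\le1$ if $E_0$ is small enough. Otherwise there are walls, potentials $V_n\to0$, energies $E_n\to0$, and flux-orthonormal solutions $u_n,u_n'$. After translation, (10) and Lemma 5 apply to both sequences.

By Proposition 4, their limits are linearly dependent. So some combination $au_n+bu_n'$ with $|a|^2+|b|^2=1$ tends to zero. Its flux is $1$ for every $n$, which contradicts Lemma 5. This proves the claim, and shows that the spectrum in $I$ is simple.

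*Existence.* By Lemma 7, $I$ lies in the spectrum. By the eigenfunction expansion, $\mathcal N_E\ne0$ for a dense set of $E\in I$. Normalize these solutions to flux $1$. By (10) and local compactness, we can pass to the limit at any $E\in I$ and obtain a solution $\psi_E$ of flux $1$. Since $F\le\Lambda m_k$, this proves (d).

*The spectral measure is equivalent to Lebesgue measure on $I$.* Fix $E\in I$. Put $g=1_{\Sigma_0}\psi_E$ and $\psi^\varepsilon=e^{-\varepsilon|X|}\psi_E$. By (10), $\|(\mathcal D-E+i\varepsilon)\psi^\varepsilon\|\le C\varepsilon^{1/2}$. Hence, for $\varepsilon\le1$,
$$c\le\langle\psi^\varepsilon,g\rangle\le C\varepsilon^{1/2}\|(\mathcal D-E-i\varepsilon)^{-1}g\|.$$
Squaring shows that $\operatorname{Im}\langle g,(\mathcal D-E-i0)^{-1}g\rangle>0$. The spectral density of $g$ is continuous, so it is positive near $E$. Since $E$ was arbitrary, (b) follows. ∎

**Corollary 8 (junctions).** Divide the plane into an even number of sectors by rays from the origin. Let $\kappa$ be bounded. Suppose that, beyond a fixed distance from the rays, $\kappa\ge1$ and $\kappa\le-1$ in alternate sectors. Then the spectrum of $D_\kappa$ near $0$ is purely absolutely continuous.

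*Proof.* First, $\ker D_\kappa=0$. For a real $L^2$ zero mode we have $\nabla H\in L^1$, so the oscillation of $H$ tends to zero along some sequence of expanding circles. By (4) and the maximum principle, $H$ is constant.

Choose a Lipschitz $X$ that equals $\pm$ the coordinate along each ray in a narrow cone around that ray. Choose each sign so that positive mass lies to the right of the direction of increasing $X$.

Take a finite smooth partition $\sum\chi_i^2=1$ with $\nabla\chi_i\to0$ at infinity and with $\chi_0$ compactly supported. Arrange that every other $\chi_i$ is supported either far out in one of the cones, or in a part of one sector where $\pm\kappa\ge1$. In each truncated cone, $\kappa$ coincides with the mass of a wall. Apply Theorem 1(a) or (2) to each such $\chi_iu$, and sum. This gives
$$J\ge c-CD_\kappa^2-K,$$
where $K$ is a bounded function tending to zero at infinity and the constants depend on the junction.

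The operator $K$ is relatively compact, and $1_{(-e,e)}(D_\kappa)\to0$ strongly as $e\to0$. So the Mourre estimate holds on $(-e,e)$ for small $e$. ∎

## 6. Proof of Theorem 3

From (1), for any bounded mass and any $v,w\in H^1$,
$$\operatorname{Re}\langle D_\kappa(v,0),D_\kappa(0,w)\rangle=\int\kappa\,\partial_x\operatorname{Re}(\bar vw).\tag{11}$$
For $\kappa=\operatorname{sgn}(f-y)$, the right side equals $-Z$, where
$$Z=2\operatorname{Re}\int f'(x)\,(\bar vw)(x,f(x))\,dx.$$
Let $a$ and $b$ be the $L^2(dx)$ norms of the traces of $v$ and $w$ on the graph. Then
$$|Z|\le2Lab,\qquad a^2\le\|v\|\|v_y\|,\qquad b^2\le\|w\|\|w_y\|.\tag{12}$$
Moreover,
$$\|D_\kappa(v,0)\|^2=\|\nabla v\|^2+\|v\|^2-2a^2,\qquad \|D_\kappa(0,w)\|^2=\|\nabla w\|^2+\|w\|^2+2b^2.\tag{13}$$

Let $\omega=\sqrt{1-E^2}$ and $\ell=L/\omega<1$. Consider unit vectors $u_n=(v_n,w_n)$ with $(D_\kappa-E)u_n\to0$. They are bounded in $H^1$. Pass to a subsequence along which $\|v_n\|^2\to A$, $\|w_n\|^2\to B$, and $a,b,Z$ converge. We use the same letters for the limits.

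We claim that $B\le\ell^2A$, and may assume $B>0$. Pair $D_\kappa u_n$ with $D_\kappa(0,w_n)$ and use (11)–(13). This gives
$$2Lab\ge Z\ge\omega^2B+b^4/B+2b^2\ge2\omega b\sqrt{b^2+2B}.$$
So $a,b,A>0$ and $b^2+2B\le\ell^2a^2$. Pairing instead with $D_\kappa(v_n,0)$ gives
$$2Lab\ge\omega^2A+a^4/A-2a^2.$$
If $a^2>2A$, the right side is at least $2\omega a\sqrt{a^2-2A}$. So in all cases $a^2\le2A+\ell^2b^2$. Hence $b^2+2B\le2\ell^2A+\ell^4b^2$, which proves the claim.

Since $A+B=1$, it follows that
$$\liminf_n\langle u_n,\sigma_1u_n\rangle\ge\frac{1-E^2-L^2}{1-E^2+L^2}>0$$
for every such sequence. So the Mourre estimate with $X=x$ holds on a neighbourhood of $E$. ∎

## 7. Proof of Theorem 2

Complex conjugation in (1) exchanges $E$ and $-E$, so we fix $E\in(0,1)$. The wall will be a rapidly oscillating sinusoid plus a small correction. Averaging the oscillations gives a mass with a reflection symmetry, and that symmetry traps a mode. The true wall breaks the symmetry, and the correction cancels the resulting leak.

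### Step 1. The flat wall

Let $\kappa_0=-\operatorname{sgn}y$ and $\psi_0=(e^{iEx-|y|},0)$. The functions $(a(x)e^{-|y|},0)$ form a reducing subspace on which $D_{\kappa_0}=-i\partial_x$.

By (13), on the orthogonal complement we have $D_{\kappa_0}^2=-\partial_x^2+\mathcal B$, where $\mathcal B\ge1$ acts in $y$. Indeed, $e^{-|y|}$ is the only bound state of $-\partial_y^2-2\delta_0$.

For $\phi\in L^2$ with compact support in $\{|x|\le x_0\}$, define the outgoing solution of $(D_{\kappa_0}-E)u=\phi$ by
$$R\phi=i\Big(\int_{\{x'<x\}}\psi_0^*\phi\,dx'dy'\Big)\psi_0+u_b.$$
Here $u_b\in H^1$ is obtained by inverting $D_{\kappa_0}-E$ on the complement. This formula has the following consequences.

- To the right of the source, $R\phi-u_b$ is $\psi_0$ times the *amplitude* $i\langle\psi_0,\phi\rangle$. So $R\phi\in L^2$ exactly when the amplitude vanishes.
- Any $L^2$ solution equals $R\phi$.
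- $\operatorname{Im}\langle\phi,R\phi\rangle=\frac12|\langle\psi_0,\phi\rangle|^2$. Hence, if $q$ is real, bounded and compactly supported, every solution of $u=-Rq\sigma_3u$ lies in $L^2$.

For $x\ge x_0$ we have
$$u_b(x,\cdot)=e^{-(x-x_0)\sqrt{\mathcal B-E^2}}u_b(x_0,\cdot),$$
and similarly on the left. Thus $u_b$ decays exponentially in $x$. Also, $x\mapsto u_b(x,0)$ extends to a bounded holomorphic function on $\operatorname{Re}x\ge x_0+1$.

### Step 2. A symmetric averaged wall

For $a\ge0$, put
$$k_a(y)=\frac1{2\pi}\int_0^{2\pi}\operatorname{sgn}(a\sin\vartheta-y)\,d\vartheta.$$
This function is odd. Let $\lambda_{\rm e}(a)$ and $\lambda_{\rm o}(a)$ be the infima of $\|w'+k_aw\|^2/\|w\|^2$ over even and odd $w\in H^1(\mathbb R)$, respectively.

Both are continuous, because $\|k_a-k_{a'}\|_{L^2}\to0$ as $a'\to a$. Both equal $1$ at $a=0$. Both tend to $0$ as $a\to\infty$, as one sees from $|k_a|\le|y|/a$ and test functions of width $\sqrt a$.

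At the first $a$ with $\lambda_{\rm o}(a)=E^2$, the operator $-\partial_y^2+k_a^2-k_a'$ has spectrum below its essential spectrum $[1,\infty)$. Its ground state is simple and even, so $\lambda_{\rm e}(a)<E^2$. A slightly smaller value $s_1$ therefore satisfies
$$\lambda_{\rm e}(s_1)<E^2<\min_{[0,s_1]}\lambda_{\rm o}.\tag{14}$$

Fix $\varphi\in C_c^\infty((-2,2);[0,1])$ with $\varphi=1$ on $[-1,1]$. For small $\varepsilon>0$, set
$$\kappa_s(x,y)=k_{s\varphi(\varepsilon x)}(y),\qquad q_s=\kappa_s-\kappa_0,\qquad x_0=2/\varepsilon.$$
The operator $D_{\kappa_s}$ commutes with $(v,w)(x,y)\mapsto(v,-w)(x,-y)$. Call a spinor *even* if $v$ is even and $w$ is odd in $y$, and *odd* in the opposite case. The edge wave $\psi_0$ is even.

*For small $\varepsilon$ and all $s\le s_1$, there is no even eigenfunction at energy $E$.* For any eigenfunction, $\int j_1\,dy$ is constant and integrable in $x$, so $\|v\|=\|w\|$. Averaging (11) and (12) over $\vartheta$ bounds the cross term by $C\varepsilon\|u\|^2$. For an even eigenfunction, this gives
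$$E^2\|w\|^2=\operatorname{Re}\langle D_{\kappa_s}(0,w),D_{\kappa_s}u\rangle\ge\Big(\min_{[0,s_1]}\lambda_{\rm o}-2C\varepsilon\Big)\|w\|^2,$$
which contradicts (14).

*An odd eigenvalue crosses $E$.* Let $T_s$ be the odd part of $D_{\kappa_s}$. By Step 1 and Weyl's theorem, its spectrum in $(-1,1)$ is discrete. This spectrum is symmetric about $0$.

For small $s$ there is no spectrum in $[-E,E]$, because $\|q_su\|\le C\sqrt s\,\|u\|_{H^1}$. For $s=s_1$ and small $\varepsilon$ there is spectrum in $(-E,E)$. This follows from (14) and test functions $(0,\varphi(2\varepsilon x)w(y))$ with $w$ even. We now fix $\varepsilon$.

After the dilation $y\mapsto sy$, the family $T_s$ is analytic in $s>0$. By the analytic Fredholm theorem, the values of $s$ at which $T_s-E$ is not invertible are isolated. By symmetry, half of the eigenvalues gained by $(-E,E)$ enter through $E$. So there is a crossing $s_*\in(0,s_1)$ at which the spectral flow of $T_s-E$ is nonzero.

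Let $\mathcal E=\ker(D_{\kappa_{s_*}}-E)$. It consists of odd spinors and has finite dimension $n\ge1$.

### Step 3. Reduction to finite dimensions

Let $Q$ be an open square centred at $0$ that contains $[-x_0-2,x_0+2]\times[-s_1-1,s_1+1]$. Let $\Pi$ be the orthogonal projection onto $\mathcal F=1_Q\mathcal E$. A solution that vanishes on an open set vanishes identically [20], so $\dim\mathcal F=n$.

Consider real functions $q$ supported in $\bar Q$ with $|q|\le2$. In the weak-\* topology they form a compact metrizable set. Given $\xi\in\mathcal F$, we seek $u\in H^{1/2}(Q)$ and $\eta\in\mathcal F$ such that
$$u=R(\eta-q\sigma_3u),\qquad \Pi u=\xi.\tag{15}$$
The first equation extends $u$ to an outgoing solution of $(D_{\kappa_0+q}-E)u=\eta$ on $\mathbb R^2$.

The inclusion $H^{1/2}(Q)\to L^2(Q)$ and the map $R:L^2(Q)\to H^{1/2}(Q)$ are compact. So (15) is a Fredholm problem of index zero, and its operator depends norm continuously on $q$ in the weak-\* topology.

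Take $q=q_{s_*}$ and $\xi=0$. Pairing the differential equation with $\mathcal E$ gives $\eta=0$. Step 1 then gives $u\in\mathcal E$, and $\Pi u=0$ gives $u=0$. So (15) is uniquely solvable for all $q$ in a neighbourhood of $q_{s_*}$.

Write $\eta=\mathsf M(q)\xi$, and let $\mathsf G(q)\xi$ be the amplitude of $u$. The matrix $\mathsf M(q)$ and the functional $\mathsf G(q)\in\mathcal F^*$ are continuous in $q$, and $\mathsf M(q_{s_*})=0$. Parity gives $\mathsf G(q_s)=0$.

If $\mathsf G(q)=0$, every solution of (15) lies in $H^1(\mathbb R^2)$. For two such solutions,
$$\langle\xi',\mathsf M(q)\xi\rangle=\langle u',(D_{\kappa_0+q}-E)u\rangle,$$
so $\mathsf M(q)$ is Hermitian. With $\operatorname{Re}\mathsf M=(\mathsf M+\mathsf M^*)/2$, we conclude that
$$\mathsf G(q)=0\ \text{ and }\ \det\operatorname{Re}\mathsf M(q)=0\quad\Longrightarrow\quad E\text{ is an eigenvalue of }D_{\kappa_0+q}.\tag{16}$$

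### Step 4. Small displacements control the leak

There are no even eigenfunctions, so the Fredholm alternative gives a unique even solution of $\psi=\psi_0-Rq_s\sigma_3\psi$. It depends continuously on $s$. By conservation of flux, it is asymptotic on the right to a unimodular multiple of $\psi_0$. Divide by that factor and call the result $\psi_s$.

By Green's formula, an outgoing solution of $(D_{\kappa_s}-E)u=h$, with $h$ compactly supported, has amplitude $i\langle\psi_s,h\rangle$.

On the axis $y=0$, parity gives $\psi_{s_*}=(a(x),0)$, and $u=(0,b_u(x))$ for $u\in\mathcal E$. For real $g\in C_c^\infty((x_0+1,x_0+2))$, define
$$\ell_g(u)=-2\int g\,\bar a\,b_u\,dx.$$

*The real-linear map $g\mapsto\ell_g\in\mathcal E^*$ is onto.* Otherwise there is a nonzero $u\in\mathcal E$ such that $b=b_u$ satisfies $\operatorname{Re}(\bar ab)=0$ on the interval. By Step 1, both $b$ and $a-e^{iEx}$ are bounded and holomorphic on $\operatorname{Re}x\ge x_0+1$. Writing $h^\sharp(x)=\overline{h(\bar x)}$, we get
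$$a^\sharp b+ab^\sharp=0$$
throughout this half-plane.

As $\operatorname{Im}x\to+\infty$, the product $ab^\sharp$ stays bounded, while $|a^\sharp|\ge e^{E\operatorname{Im}x}-C$. Hence $|b|\le Ce^{-E\operatorname{Im}x}$ there. But a nonzero bounded holomorphic function satisfies
$$\int_{\mathbb R}\frac{\log|b(x_0+1+i\tau)|}{1+\tau^2}\,d\tau>-\infty.$$
Since $E>0$, it follows that $b=0$.

So $u$ vanishes on a half-line of the axis. Near a point of that half-line, $u1_{\{y>0\}}$ is a solution that vanishes on an open set. Unique continuation gives $u=0$, a contradiction.

Identify $\mathcal E^*\cong\mathcal F^*$ with $\mathbb R^{2n}$. By surjectivity, we can choose $g_t=\sum_{i=1}^{2n}t_ig_i$ with $\ell_{g_t}=t$. For small $t$, put
$$p_t=\operatorname{sgn}(g_t(x)-y)-\kappa_0,\qquad q_{s,t}=q_s+p_t.$$
The solution of (15) for $q_{s,t}$ satisfies $(D_{\kappa_s}-E)u=\eta-p_t\sigma_3u$. Since $\eta$ is odd and $\psi_s$ is even,
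$$\mathsf G(q_{s,t})\xi=-2i\int\!\!\int_0^{g_t(x)}\psi_s^*\sigma_3u\,dy\,dx.$$
As $(s,t)\to(s_*,0)$, we have $\psi_s\to\psi_{s_*}$ and $u\to\xi$ in $L^2(Q)$. By elliptic regularity, the convergence is locally uniform. Therefore
$$\mathsf G(q_{s,t})=t+o(|t|)\qquad\text{as }(s,t)\to(s_*,0).\tag{17}$$

### Step 5. Passing to a sharp wall

Use the maximum norm on $\mathbb R^{2n}$. Choose $r$ so small that $s_*$ is the only crossing in $[s_*-r,s_*+r]$. Require also that, for $|s-s_*|\le r$ and $|t|\le r$, the function $q_{s,t}$ lies in the interior of the neighbourhood from Step 3 and
$$\|\mathsf M(q_{s,t})\|<1,\qquad |\mathsf G(q_{s,t})-t|\le|t|/2.$$

Consider the operators $T_s-E-\lambda\Pi$ on the rectangle $|s-s_*|\le r$, $0\le\lambda\le1$. By (15), $\Pi$ maps the kernel of each one isomorphically onto $\ker(\mathsf M(q_s)-\lambda)$.

So the side $\lambda=1$ has no crossings. On each side $s=s_*\pm r$, the crossing form $-\|\Pi u\|^2$ is negative definite, and the crossings count the positive eigenvalues of $\mathsf M(q_s)$. The side $\lambda=0$ has nonzero spectral flow, while the total flow around the rectangle is zero.

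Hence the invertible Hermitian matrices $\mathsf M(q_{s_*\pm r})$ have different numbers of positive eigenvalues. Some ordered eigenvalue $\mu_i$ of $\operatorname{Re}\mathsf M$ therefore has strictly opposite signs at $(s_*\pm r,0)$. This persists for $|t|\le r'$, for some $0<r'\le r$.

On the box $|s-s_*|\le r$, $|t|\le r'$, each component of
$$(s,t)\mapsto\big(\mu_i(q_{s,t}),\ \mathsf G(q_{s,t})\big)\in\mathbb R\times\mathbb R^{2n}$$
now has strictly opposite signs on the corresponding pair of faces. Define
$$f^N_{s,t}(x)=s\,\varphi(\varepsilon x)\sin(Nx)+g_t(x),\qquad q^N_{s,t}=\operatorname{sgn}(f^N_{s,t}(x)-y)-\kappa_0.$$
The two terms of $f^N_{s,t}$ have disjoint supports. By periodic averaging, $q^N_{s,t}\to q_{s,t}$ weak-\* as $N\to\infty$. The convergence is uniform on the box, because $(s,t)\mapsto q^N_{s,t}\in L^1$ is Lipschitz uniformly in $N$.

So the sign conditions hold for $q^N_{s,t}$ when $N$ is large. By the Poincaré–Miranda theorem, $\mu_i$ and $\mathsf G$ vanish together at some $q^N_{s,t}$. By (16), $E$ is an eigenvalue for the wall $f=f^N_{s,t}\in C_c^\infty(\mathbb R)$.

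### Consequences for the equations of [1]

We use the notation of [1], with $m=-1$ and $\omega^2=1-E^2$. The integral operator there is $\mathcal L\mathcal P$, where
$$\mathcal L=1-2m\,\mathrm V^*(i\hat n\cdot\sigma)\sigma_3\mathcal S_\omega\mathrm V,\qquad \mathcal P=1+2im^2\,\mathrm M\,(\partial_t^2+E^2)^{-1}_{\rm out}.$$
Here $\mathcal S_\omega$ is the single layer operator, $\mathrm V$ is a unitary matrix function, and $\mathrm M$ is a coordinate projection.

Let $u$ be our eigenfunction and $\Gamma$ the graph of $f$. Squaring the Dirac equation gives
$$(-\Delta+\omega^2)u=\mu\,\delta_\Gamma,\qquad \mu=2im(\hat n\cdot\sigma)\sigma_3u|_\Gamma.$$
By Step 1, $\mu$ decays exponentially. The function $u$ is the single layer potential of $\mu$. So $\mu\ne0$, the function $u$ satisfies the radiation conditions of [1], and $\mathcal L\mathrm V^*\mu=0$. Finally,
$$\rho=(1-\mathrm M)\mathrm V^*\mu+(\partial_t^2+E^2)(\partial_t^2+E^2+2im^2)^{-1}\mathrm M\mathrm V^*\mu$$
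decays exponentially and satisfies $\mathcal P\rho=\mathrm V^*\mu$. Thus $\rho\ne0$ and $\mathcal L\mathcal P\rho=0$. ∎
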